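\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\theoremstyle{plain}
\newtheorem{thm}[rem]{Theorem}
\newtheorem{prop}[rem]{Proposition}
\newtheorem{lem}[rem]{Lemma}
\newtheorem{cor}[rem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\title{Sharp two-sided kernel bounds for all\\ Schr\"odinger semigroups on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2022, P.~Holst and H.~Vogt obtained Gaussian upper bounds with the exact exponent for Schr\"odinger semigroups on the half-line with a small potential. We determine the heat kernel for every locally integrable potential, at all times and all pairs of points, up to absolute multiplicative constants. The bound is expressed through positive solutions of the stationary equation, and it holds for Sturm--Liouville operators on any interval. The proof combines a decomposition according to the range of the path with a saddle point estimate that requires no asymptotic regime.
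\end{abstract}

\section{Introduction}

This paper gives matching upper and lower bounds for the heat kernel of $-d^2/dx^2+V$ on the half-line, or on any other interval. We assume nothing about the size, the sign or the decay of $V$. The two bounds differ by an absolute constant. In particular, there is no loss in the exponent and no polynomial correction factor.

Let $I\subseteq\R$ be an open interval, let $V,w\in L_{1,\mathrm{loc}}(I)$ be real-valued with $w>0$ a.e., and let
\[
H:=\frac1w\Bigl(-\frac{d^2}{dx^2}+V\Bigr).
\]
Schr\"odinger operators correspond to $w=1$, and every Sturm--Liouville expression takes this form after a change of variable. For $a<b$ in $I$ let $E_1(a,b)<E_2(a,b)<\dots$ be the Dirichlet eigenvalues of $H$ on $(a,b)$, and let $k_t^{a,b}$ be the Dirichlet heat kernel with respect to $w\,dx$. The \emph{heat kernel} of $H$ is the increasing limit $k_t$ of $k_t^{a,b}$ as $(a,b)$ exhausts $I$. If $H$ is bounded below, then $k_t$ is the kernel of the semigroup associated with the Friedrichs extension. Otherwise $k_t$ may be infinite.

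Our bounds involve only the solutions $j_\lambda(a,\cdot)$ of the initial value problem
\begin{equation}\label{ode}
u''=(V+\lambda w)u,\qquad u(a)=0,\quad u'(a)=1,
\end{equation}
for real $\lambda$, and only as long as these solutions stay positive. For $t>0$ and a continuous function $\Phi\colon(\lambda_*,\infty)\to(0,\infty)$ we put
\begin{equation}\label{S}
\cS_t[\Phi]:=\Bigl(\inf_{\lambda>\lambda_*}e^{\lambda t}\Phi(\lambda)\Bigr)^2\int_{\lambda_*}^\infty\frac{d\lambda}{e^{\lambda t}\Phi(\lambda)}.
\end{equation}
One should think of $\cS_t[\Phi]$ as the height times the width of the minimum of $e^{\lambda t}\Phi(\lambda)$. Our main theorem is the following.

\begin{thm}\label{main}
Let $t>0$ and $x\le y$ in $I$. For $a,b\in I$ with $a<x$ and $b>y$ let
\[
\Phi^{a,b}(\lambda):=\frac{j_\lambda(a,y)\,j_\lambda(x,b)}{j_\lambda(a,b)^3}\qquad(\lambda>-E_1(a,b)),
\]
and let
\[
K_t(x,y):=\int_{\inf I}^x\int_y^{\sup I}\cS_t[\Phi^{a,b}]\,db\,da\in(0,\infty].
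\]
Then
\begin{equation}\label{main-est}
10^{-4}K_t(x,y)\le k_t(x,y)\le10^{3}K_t(x,y).
\end{equation}
\end{thm}

The kernel can of course be recovered from the solutions of \eqref{ode} by spectral theory or by a contour integral. Those representations oscillate, and the kernel is often exponentially smaller than their terms. In $K_t$ everything is positive. Moreover, changing $\Phi$ by a factor between $C^{-1}$ and $C$ changes $\cS_t[\Phi]$ by a factor between $C^{-3}$ and $C^3$. Thus two-sided bounds for an ordinary differential equation turn into two-sided bounds for the heat kernel.

Away from the diagonal the double integral is not needed. If $H\ge0$, we write $G_\lambda(x,y):=\int_0^\infty e^{-\lambda t}k_t(x,y)\,dt$ for the Green function, where $\lambda>0$.

\begin{thm}\label{offdiag}
Let $H\ge0$ and $x<y$. If $0<t\le\sum_nE_n(x,y)^{-1}$, then
\begin{equation}\label{off-est}
10^{-4}\,\cS_t[G]\le k_t(x,y)\le10^3\,\cS_t[G],
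\end{equation}
where $G(\lambda):=G_\lambda(x,y)$ for $\lambda>0$. The condition on $t$ is satisfied whenever $G(\lambda)\ge4e^{\lambda t}G(2\lambda)$ for some $\lambda>0$.
\end{thm}

For $V=0$ and $w=1$ the condition reads $t\le(y-x)^2/6$. Some restriction of this kind is necessary: for the free Dirichlet kernel on $(0,\infty)$ and $t\to\infty$, the quantity $\cS_t[G]$ is of order $t^{-1}$, while $k_t(x,y)$ is of order $t^{-3/2}$.

Earlier bounds with the exact exponent are mainly of two kinds. The first kind concerns potentials that are small enough for comparison with the free kernel; see \cite{LiSe98,MiSe03,Zha03,BDS19}. Our starting point \cite{HoVo22} belongs to this group. It shows that if $I=(0,\infty)$, $w=1$ and $\int_0^\infty x|V(x)|\,dx\le\alpha<1$, then
\begin{equation}\label{HV}
k_t(x,y)\le c\Bigl(1\wedge\frac{xy}{t}\Bigl(1+\frac{(x-y)^2}{4t}\Bigr)^{3\alpha/4}\Bigr)t^{-1/2}e^{-(x-y)^2/4t}.
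\end{equation}
The second kind concerns particular operators with additional structure, such as hyperbolic spaces \cite{DaMa88}, Bessel operators on an interval \cite{MSZ16} and spheres \cite{NSS19}. For long-range and confining potentials, the two-sided bounds in \cite{ChWa24,ChWa23,BaKa23} have different constants in the upper and the lower exponent. We know of no earlier estimate that is sharp up to a constant factor for all one-dimensional operators.

We give three applications. Corollary~\ref{comparison} shows that comparable resolvents have comparable heat kernels away from the diagonal; one consequence is that the correction factor in \eqref{HV} can be omitted. Theorem~\ref{vanvleck} shows that the semiclassical formula for $k_t$ is correct up to constants in the off-diagonal regime, under an integral condition on the first derivative of $V$. Theorem~\ref{longrange} evaluates $K_t$ for $V(x)=x^{-\alpha}$ on $(1,\infty)$, with $0<\alpha<2$. For $x\le y$ and $t\ge\Lambda y^{1+\alpha/2}$ it gives
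\[
k_t(x,y)\asymp\bigl(1\wedge(x-1)\bigr)\bigl(1\wedge(y-1)\bigr)(xy)^{\alpha/4}\,t^{-\frac{2+3\alpha}{4+2\alpha}}\,e^{-\cA_t(x,y)},
\]
where $\cA_t(x,y)$ is the classical action. Here the relevant energies lie inside the continuous spectrum, so the full strength of Theorem~\ref{main} is used. We do not simplify $K_t$ in the remaining ranges of $(t,x,y)$.

\smallskip

The proof of Theorem~\ref{main} has two steps. In Section~\ref{sec-saddle} we show that $\cS_t$ inverts the Laplace transform, up to absolute constants, on a certain class of functions. Such a function is the convolution of a log-concave density with two decreasing functions, provided that these decay at least as fast as the slowest exponential in the log-concave factor. The function $t\mapsto k_t(x,y)$ has this convolution structure, but in general it violates the decay condition. In Section~\ref{sec-range} we split the kernel according to the minimum $a$ and the maximum $b$ of the path. A path with range $[a,b]$ has to cross $(a,b)$, and the crossing supplies exactly the missing exponential $e^{-E_1(a,b)t}$. Section~\ref{sec-explicit} contains the explicit estimates.

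Several ingredients are classical. The representation of hitting times by sums and mixtures of exponential variables is due to Kent and Yamazato \cite{Ken82,Yam90}. Decompositions of one-dimensional bridges at an extremum are treated in \cite{PiYo96}, and the saddle point approximation of densities goes back to \cite{Dan54}. What we add is the observation that fixing both extrema makes this approximation valid with absolute constants, together with the stable form \eqref{S} of the approximation.

\medskip

\emph{Notation.} We write $x\wedge y:=\min\{x,y\}$. The Laplace transform of a function $f$ on $(0,\infty)$ is $\hat f$, and $*$ denotes convolution on $(0,\infty)$. We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$; the dependence of $C$ is specified in each case. The index $\lambda$ in $j_\lambda$ and $G_\lambda$ is omitted when it is fixed.

\section{A saddle point estimate with absolute constants}\label{sec-saddle}

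The goal of this section is Proposition~\ref{saddle}, which contains all the estimates needed for Theorems~\ref{main} and~\ref{offdiag}. Subsection~\ref{sec-exp} collects the properties of the log-concave factor.

\subsection{Sums of exponential variables}\label{sec-exp}

Let $E_1\le E_2\le\dots$ be an infinite real sequence with $\sum_n(E_n+\lambda)^{-1}<\infty$ for $\lambda>-E_1$. We say that $J\colon(-E_1,\infty)\to(0,\infty)$ is of \emph{product type} with parameters $(E_n)$ if
\[
\frac{J(\mu)}{J(\lambda)}=\prod_n\frac{E_n+\mu}{E_n+\lambda}\qquad(\lambda,\mu>-E_1).
\]
Finite products of such functions are again of product type. We put
\[
\tau(\lambda):=\sum_n\frac1{E_n+\lambda},\qquad\sigma(\lambda):=\Bigl(\sum_n\frac1{(E_n+\lambda)^2}\Bigr)^{1/2},\qquad\tau(-E_1):=\infty.
\]
Then $(\log J)'=\tau$ and $\tau'=-\sigma^2$, and $\tau$ decreases from $\infty$ to $0$. Since $(E_n+\lambda)^{-1}\le\sigma(\lambda)$ for all $n$, we have
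\begin{equation}\label{sigma}
\frac{\sigma(\lambda)}{1+s\sigma(\lambda)}\le\sigma(\lambda+s)\le\sigma(\lambda)\qquad(s\ge0).
\end{equation}

\begin{lem}\label{logconcave}
Let $J$ be of product type. Then $1/J=\hat q$ for a continuous function $q\ge0$ on $\R$ that vanishes on $(-\infty,0]$, and $s\mapsto e^{E_1s}q(s)$ is nondecreasing. For $\lambda>-E_1$ the function $q_\lambda(s):=J(\lambda)e^{-\lambda s}q(s)$ is a log-concave probability density, and
\begin{equation}\label{LV}
\sup q_\lambda\le\frac1{\sigma(\lambda)},\qquad q_\lambda(\tau(\lambda))\ge\frac1{8\sigma(\lambda)}.
\end{equation}
\end{lem}

\begin{proof}
Fix $\lambda>-E_1$ and let $Y:=\sum_n\xi_n/(E_n+\lambda)$, where the $\xi_n$ are independent standard exponential variables. Then $Y$ has mean $\tau(\lambda)$ and variance $\sigma(\lambda)^2$, and $\mathbb Ee^{-sY}=J(\lambda)/J(\lambda+s)$ for $s>-E_1-\lambda$. The first two summands make the density $q_\lambda$ of $Y$ continuous. It is log-concave because this property is preserved under convolution and weak limits. By uniqueness of the Laplace transform, $q(s):=e^{\lambda s}q_\lambda(s)/J(\lambda)$ does not depend on $\lambda$. The first summand shows that $q$ is the convolution of $e^{-E_1s}$ with a positive measure, which gives the monotonicity.

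Finally, a log-concave density on $\R$ with mean $0$ and variance $1$ is at most $1$ everywhere and at least $1/8$ at the origin \cite[Lemma~5.5]{LoVe07}. Rescaling gives \eqref{LV}.
\end{proof}

\subsection{Convolution with two decreasing functions}

We now convolve $q$ with two functions about which we know only that they decrease at a certain rate.

\begin{prop}\label{saddle}
Let $J$ be of product type with parameters $(E_n)$, and let $E\le E_1$. Let $g_1,g_2\colon(0,\infty)\to(0,\infty)$ be integrable near $0$ and such that $s\mapsto e^{Es}g_i(s)$ is nonincreasing. Put $f:=q*g_1*g_2$, so that $f$ is continuous and has the Laplace transform
\[
\Phi(\lambda):=\hat g_1(\lambda)\hat g_2(\lambda)/J(\lambda)\qquad(\lambda>-E).
\]

\textnormal{(a)} For all $t>0$ and $\lambda>-E$,
\[
f(t)\le e^{\lambda t}\Phi(\lambda)/\sigma(\lambda)\le(\lambda+E_1)e^{\lambda t}\Phi(\lambda).
\]

\textnormal{(b)} If $0<t\le\tau(-E)$, then
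\[
10^{-4}\,\cS_t[\Phi]\le f(t)\le300\,\cS_t[\Phi].
\]
In particular, this holds for all $t>0$ if $E=E_1$.
\end{prop}

\begin{proof}
Replacing $q,g_1,g_2$ by their products with $e^{Es}$ multiplies both $f(t)$ and $\cS_t[\Phi]$ by $e^{Et}$. So we may assume that $E=0$. Put
\[
g:=g_1*g_2,\qquad\chi(\lambda):=e^{\lambda t}/J(\lambda),\qquad\Psi(\lambda):=e^{\lambda t}\Phi(\lambda)=\chi(\lambda)\hat g(\lambda).
\]
For $\lambda>0$ we have
\begin{equation}\label{tilt}
f(t)=\chi(\lambda)\int_0^tq_\lambda(t-s)e^{-\lambda s}g(s)\,ds.
\end{equation}
Together with \eqref{LV} and $\sigma(\lambda)\ge1/(E_1+\lambda)$ this proves (a).

For (b), choose $\lambda_0\ge0$ with $\lambda_0>-E_1$ and $\tau(\lambda_0)=t$. Put
\[
\sigma_0:=\sigma(\lambda_0),\qquad\mu:=\lambda_0+1/\sigma_0,\qquad u:=\sigma_0(\lambda-\lambda_0).
\]
We will compare both $f(t)$ and $\cS_t[\Phi]$ with $\Psi(\mu)/\sigma_0$. Since $(\log\chi)'(\lambda_0)=0$ and $(\log\chi)''=\sigma^2$, inequality \eqref{sigma} yields
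\begin{equation}\label{chi}
\frac{e^u}{1+u}\le\frac{\chi(\lambda)}{\chi(\lambda_0)}\le e^{u^2/2}\quad(u\ge0),\qquad\frac{\chi(\lambda)}{\chi(\lambda_0)}\ge e^{u^2/2}\quad(u\le0).
\end{equation}
In particular $\chi(\lambda_0)\le\chi(\mu)\le e^{1/2}\chi(\lambda_0)$.

(i) We first show that
\begin{equation}\label{f-est}
\frac{\Psi(\mu)}{270\,\sigma_0}\le f(t)\le\frac{2\Psi(\mu)}{\sigma_0}.
\end{equation}
The upper bound follows from (a), because $\sigma(\mu)\ge\sigma_0/2$. For the lower bound, \eqref{sigma} gives
\[
t-\tau(\mu)=\int_{\lambda_0}^\mu\sigma(\lambda)^2\,d\lambda\ge\sigma_0\int_0^1\frac{du}{(1+u)^2}=\frac{\sigma_0}2,
\]
and \eqref{LV} gives
\[
q_\mu(\tau(\mu))\ge\frac1{8\sigma_0},\qquad q_\mu(t)=\frac{\chi(\lambda_0)}{\chi(\mu)}\,q_{\lambda_0}(t)\ge\frac{e^{-1/2}}{8\sigma_0}.
\]
By log-concavity, $q_\mu\ge e^{-1/2}/(8\sigma_0)$ on $[t-\sigma_0/2,t]$. Since $g_i$ is nonincreasing, $\int_h^\infty e^{-\mu s}g_i(s)\,ds\le e^{-\mu h}\hat g_i(\mu)$ for $h>0$. Taking $h=\sigma_0/4$ and using $\mu\sigma_0\ge1$, we obtain
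\[
\int_0^{\sigma_0/2}e^{-\mu s}g(s)\,ds\ge\prod_{i=1}^2\int_0^{\sigma_0/4}e^{-\mu s}g_i(s)\,ds\ge(1-e^{-1/4})^2\,\hat g(\mu).
\]
The lower bound now follows from \eqref{tilt} with $\lambda=\mu$, since $e^{-1/2}(1-e^{-1/4})^2/8>1/270$.

(ii) Next we show that
\begin{equation}\label{S-est}
\frac{\Psi(\mu)}{130\,\sigma_0}\le\cS_t[\Phi]\le\frac{29\,\Psi(\mu)}{\sigma_0}.
\end{equation}
The function $\hat g$ is decreasing. On the other hand, $\lambda\hat g_i(\lambda)=\int_0^\infty e^{-s}g_i(s/\lambda)\,ds$ is nondecreasing, so that
\begin{equation}\label{g-doubling}
\lambda\mapsto\lambda^2\hat g(\lambda)\quad\text{is nondecreasing.}
\end{equation}
For $u\ge1$ we have $\lambda/\mu\le u$, because $1/\mu\le\sigma_0$. Hence $\hat g(\lambda)\ge(1+u)^{-2}\hat g(\mu)$ for all $u\ge0$. With \eqref{chi} we get, for $\lambda>0$,
\[
\frac{\Psi(\lambda)}{\Psi(\mu)}\ge e^{-1/2}\begin{cases}e^{u^2/2}&\text{if }u\le0,\\ e^u(1+u)^{-3}&\text{if }u\ge0,\end{cases}
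\qquad\frac{\Psi(\lambda)}{\Psi(\mu)}\le e^{u^2/2}\quad\text{if }u\ge1.
\]
The minimum of $e^u(1+u)^{-3}$ on $[0,\infty)$ is $e^2/27$. Therefore $\Psi(\mu)/7\le\inf\Psi\le\Psi(\mu)$. Moreover
\[
0.39\le\int_1^\infty e^{-u^2/2}\,du\le\sigma_0\Psi(\mu)\int_0^\infty\frac{d\lambda}{\Psi(\lambda)}\le e^{1/2}\bigl(\sqrt{\pi/2}+16\bigr)\le29.
\]
This proves \eqref{S-est}, and (b) follows from \eqref{f-est} and \eqref{S-est}.
\end{proof}

\section{Kernel estimates via the range of the path}\label{sec-range}

In this section we prove Theorems~\ref{main} and~\ref{offdiag}. The probabilistic language serves only as a guide; the arguments are analytic.

\subsection{Green functions on compact intervals}

We recall some standard facts on regular Sturm--Liouville problems; see \cite{Zet05} and \cite[Chapter~4]{ItMc74}. Let $a<b$ be in $I$.

The function $\lambda\mapsto j_\lambda(a,b)$ is entire of order at most $1/2$. Its zeros are the numbers $-E_n(a,b)$, they are simple, and it is positive for $\lambda>-E_1(a,b)$. By Hadamard's factorization theorem it is of product type with parameters $(E_n(a,b))$. The eigenvalue $E_1(a,b)$ decreases strictly when the interval is enlarged.

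The kernel $k^{a,b}_t(x,y)=\sum_ne^{-E_n(a,b)t}\phi_n(x)\phi_n(y)$, with orthonormal eigenfunctions $\phi_n$, is positive and continuous, and it increases with the interval. The expansion shows that
\begin{equation}\label{diag}
t\mapsto e^{E_1(a,b)t}k^{a,b}_t(x,x)\quad\text{is nonincreasing.}
\end{equation}
The Laplace transform of the kernel is
\begin{equation}\label{green}
G^{a,b}_\lambda(x,y)=\frac{j_\lambda(a,x)\,j_\lambda(y,b)}{j_\lambda(a,b)}\qquad(a<x\le y<b,\ \lambda>-E_1(a,b)).
\end{equation}

Finally, $j(a,b)=\phi(a)\psi(b)-\psi(a)\phi(b)$ for any two solutions with $\phi\psi'-\phi'\psi=1$. This gives the identities
\begin{gather}
\partial_b\frac{j(z,b)}{j(a,b)}=\frac{j(a,z)}{j(a,b)^2},\qquad-\partial_a\frac{j(a,z)}{j(a,b)}=\frac{j(z,b)}{j(a,b)^2},\label{wronski}\\
j(a,y)j(x,b)-j(a,x)j(y,b)=j(a,b)j(x,y).\label{pluecker}
\end{gather}

\subsection{Decomposition according to the minimum and the maximum}

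Fix $x\le y$ in $I$, and let $a<x$ and $b>y$. From \eqref{green} we read off the factorization
\begin{equation}\label{factor}
\Phi^{a,b}=\frac{G^{a,b}(x,x)\,G^{a,b}(y,y)}{j(a,b)\,j(a,x)\,j(y,b)}.
\end{equation}
The denominator is of product type, and its smallest parameter is $E_1(a,b)$. By \eqref{diag}, Proposition~\ref{saddle} applies with $E=E_1=E_1(a,b)$. Thus $\Phi^{a,b}$ is the Laplace transform of a continuous function $f^{a,b}\ge0$, and for all $t>0$ and $\lambda>-E_1(a,b)$ we have
\begin{gather}
10^{-4}\,\cS_t[\Phi^{a,b}]\le f^{a,b}(t)\le300\,\cS_t[\Phi^{a,b}],\label{f-two}\\
f^{a,b}(t)\le\bigl(\lambda+E_1(a,b)\bigr)e^{\lambda t}\Phi^{a,b}(\lambda).\label{f-up}
\end{gather}
The function $f^{a,b}$ accounts for the paths from $x$ to $y$ that have range $[a,b]$ and visit $a$ before $b$. The opposite order corresponds to
\[
\tilde\Phi^{a,b}:=\frac{j(a,x)\,j(y,b)}{j(a,b)^3}=\frac{G^{a,b}(x,y)}{j(a,b)^2}.
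\]
By Lemma~\ref{logconcave} this is the Laplace transform of a continuous function $\tilde f^{a,b}\ge0$.

\begin{prop}\label{range}
For all $t>0$ we have $\tilde f^{a,b}(t)\le f^{a,b}(t)$ and
\begin{equation}\label{range-id}
k_t(x,y)=\int_{\inf I}^x\int_y^{\sup I}\bigl(f^{a,b}(t)+\tilde f^{a,b}(t)\bigr)\,db\,da.
\end{equation}
\end{prop}

\begin{proof}
(i) If $x=y$, then $\tilde f^{a,b}=f^{a,b}$. If $x<y$, then \eqref{pluecker} and \eqref{green} give
\[
\Phi^{a,b}-\tilde\Phi^{a,b}=\frac{j(x,y)}{j(a,b)^2}=\frac1{j(a,b)}\cdot\frac{G^{x,b}(y,y)}{j(y,b)}\cdot\frac{G^{a,b}(x,x)}{j(a,x)}.
\]
This is a product of Laplace transforms of nonnegative functions, which proves the inequality.

(ii) Let $A<x\le y<B_0<B$ be in $I$, and let $\lambda>-E_1(A,B)$. By \eqref{green} and \eqref{wronski},
\[
\partial_bG^{a,b}(x,y)=\frac{j(a,x)\,j(a,y)}{j(a,b)^2},\qquad-\partial_a\partial_bG^{a,b}(x,y)=\Phi^{a,b}+\tilde\Phi^{a,b}.
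\]
The first expression vanishes for $a=x$. Hence
\[
G^{A,B}(x,y)-G^{A,B_0}(x,y)=\int_A^x\int_{B_0}^B(\Phi^{a,b}+\tilde\Phi^{a,b})\,db\,da.
\]
The Post--Widder inversion formula shows that $f^{a,b}(t)$ and $\tilde f^{a,b}(t)$ are jointly measurable in $(a,b,t)$. By Tonelli's theorem and uniqueness of the Laplace transform,
\begin{equation}\label{range-loc}
k^{A,B}_t(x,y)-k_t^{A,B_0}(x,y)=\int_A^x\int_{B_0}^B\bigl(f^{a,b}(t)+\tilde f^{a,b}(t)\bigr)\,db\,da
\end{equation}
for a.e.\ $t>0$.

By Lemma~\ref{logconcave}, the functions $e^{E_1(a,b)t}f^{a,b}(t)$ and $e^{E_1(a,b)t}\tilde f^{a,b}(t)$ are nondecreasing in $t$. In the domain of integration $E_1(a,b)\le E_1(x,B_0)$. So the right-hand side of \eqref{range-loc} is nondecreasing after multiplication by $e^{E_1(x,B_0)t}$. The left-hand side is continuous. Therefore \eqref{range-loc} holds for every $t>0$.

(iii) Let $B_0\downarrow y$. Then $G^{A,B_0}(y,y)\to0$ by \eqref{green}, and \eqref{diag} implies that $k^{A,B_0}_t(y,y)\to0$ for each $t>0$. Since
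\[
k_t^{A,B_0}(x,y)^2\le k_t^{A,B}(x,x)\,k_t^{A,B_0}(y,y),
\]
the second term in \eqref{range-loc} tends to $0$. Now let $(A,B)$ exhaust $I$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{range}, $k_t(x,y)$ lies between $\iint f^{a,b}(t)\,db\,da$ and twice this integral. Insert \eqref{f-two}.
\end{proof}

\begin{rem}
The radial part of $-\Delta+V(|x|)$ on $\R^d$, $d\ge2$, is a Sturm--Liouville operator on $(0,\infty)$. So is the radial part of the Laplacian on a rotationally symmetric manifold. Theorem~\ref{main} therefore also estimates the spherical means of these heat kernels, with constants that do not depend on the dimension.
\end{rem}

\subsection{Kernel estimates from the resolvent}

Away from the diagonal the path has to cross $(x,y)$, and this crossing already provides a suitable log-concave factor.

\begin{proof}[Proof of Theorem~\ref{offdiag}]
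For $A<x<y<B$ in $I$, formula \eqref{green} gives
\[
G^{A,B}(x,y)=\frac{G^{A,B}(x,x)\,G^{x,B}(y,y)}{j(x,y)}.
\]
Let $J(\lambda):=j_\lambda(x,y)$, and let $q$ be as in Lemma~\ref{logconcave}. Then $k^{A,B}(x,y)=q*k^{A,B}(x,x)*k^{x,B}(y,y)$ as continuous functions of $t$. By monotone convergence, $k(x,y)=q*g_1*g_2$, where $g_1:=k(x,x)$ and $g_2:=\sup_Bk^{x,B}(y,y)\le k(y,y)$. Since $H\ge0$, both functions are nonincreasing by \eqref{diag}, and their Laplace transforms are finite for $\lambda>0$. Moreover $\tau(0)=\sum_nE_n(x,y)^{-1}$. So \eqref{off-est} follows from Proposition~\ref{saddle}(b) with $E=0$.

By \eqref{g-doubling} and the concavity of $\log J$,
\[
\frac{G(\lambda)}{G(2\lambda)}\le4\,\frac{J(2\lambda)}{J(\lambda)}\le4e^{\lambda\tau(0)}\qquad(\lambda>0).
\]
This proves the last assertion.
\end{proof}

Comparable heat kernels obviously have comparable resolvents. We now obtain a converse, which needs information at a single pair of points only.

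\begin{cor}\label{comparison}
Let $H,H'\ge0$ be two operators as above, with heat kernels $k,k'$ and Green functions $G,G'$. Let $x<y$ and $C\ge1$, and assume that
\[
C^{-1}G_\lambda(x,y)\le G'_\lambda(x,y)\le C\,G_\lambda(x,y)\qquad(\lambda>0).
\]
If $t>0$ satisfies $G_\lambda(x,y)\ge4C^2e^{\lambda t}G_{2\lambda}(x,y)$ for some $\lambda>0$, then
\[
10^{-7}C^{-3}\,k_t(x,y)\le k'_t(x,y)\le10^7C^3\,k_t(x,y).
\]
\end{cor}

\begin{proof}
Theorem~\ref{offdiag} applies to both operators, and $\cS_t[G']/\cS_t[G]\in[C^{-3},C^3]$.
\end{proof}

\begin{rem}
It is asked in \cite{HoVo22} whether the factor $(1+(x-y)^2/4t)^{3\alpha/4}$ in \eqref{HV} can be removed. Corollary~\ref{comparison} shows that it can. Let $\int_0^\infty x|V(x)|\,dx\le\alpha<1$, and indicate the potential by an upper index. The free Green function is
\[
G^0_\lambda(x,y)=\frac{1-e^{-2\sqrt\lambda x}}{2\sqrt\lambda}\,e^{-\sqrt\lambda(y-x)}\qquad(x\le y),
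\]
and it satisfies $G^0(x,z)G^0(z,y)\le G^0(z,z)G^0(x,y)\le zG^0(x,y)$. The resolvent identity and the Neumann series give
\[
(1-\alpha)G^0\le G^{|V|}\le G^V\le G^{-|V|}\le(1-\alpha)^{-1}G^0.
\]
Since $G^0_\lambda(x,y)/G^0_{2\lambda}(x,y)\ge e^{(\sqrt2-1)\sqrt\lambda|x-y|}$, the corollary with $\lambda=1/t$ yields $k^V_t\asymp k_t^0$ for $(x-y)^2\ge\Lambda t$, where $\Lambda$ depends only on $\alpha$. For $(x-y)^2\le\Lambda t$, estimate \eqref{HV} gives $k^{\pm V}_t\lesssim k^0_t$. The lower bound then follows from $(k^0_t)^2\le k_t^Vk_t^{-V}$, which is the Cauchy--Schwarz inequality in the Feynman--Kac formula. Thus $k^V_t\asymp k^0_t$ everywhere. This special case can also be obtained by applying the three-dimensional results of \cite{LiSe98,MiSe03} to radial potentials.
\end{rem}

\section{Explicit kernel estimates on the half-line}\label{sec-explicit}

In this section $w=1$. We evaluate the bounds of Theorems~\ref{main} and~\ref{offdiag} for potentials that are far from being small. The only input is the two-sided estimate for $j_\lambda$ in Subsection~\ref{sec-LG}.

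\subsection{A Liouville--Green estimate}\label{sec-LG}

The next lemma is a version of the classical Liouville--Green approximation under a square integrability condition, in the spirit of \cite{HaWi55}. The error integral need not be small.

\begin{lem}\label{LG}
Let $V$ be absolutely continuous on $[a,b]$, with $V+\lambda>0$ there, and put $p:=\sqrt{V+\lambda}$. If $\int_a^b(V')^2(V+\lambda)^{-5/2}\,dz\le M$, then
\[
j_\lambda(a,b)\asymp\bigl(p(a)p(b)\bigr)^{-1/2}\sinh\int_a^bp\,dz,
\]
with constants depending only on $M$.
\end{lem}

\begin{proof}
Let $u:=j_\lambda(a,\cdot)$, so that $u\ge0$ and $u'>0$. Put $F:=p^{1/2}u$, $D:=p^{-1/2}u'$ and $\eta:=p'/(2p^2)$. We use the variable $\xi:=\int_a^zp$ and denote derivatives with respect to $\xi$ by a dot. Then $\int\eta^2\,d\xi\le M$, and
\[
\dot F=D+\eta F,\qquad\dot D=F-\eta D.
\]
The functions $R:=F+D$ and $\theta:=(F-D)/R\in[-1,1]$ satisfy
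\[
\dot R=(1+\eta\theta)R,\qquad\dot\theta=-2\theta+\eta(1-\theta^2).
\]
Hence $(\theta^2)^{\textstyle\cdot}\le-3\theta^2+\eta^2$, so $3\int\theta^2\,d\xi\le1+M$. By the Cauchy--Schwarz inequality, $\int|\eta\theta|\,d\xi\lesssim1$, and therefore $R(\xi)\asymp p(a)^{-1/2}e^\xi$. From $\dot F=R+(\eta-1)F$ and $F(0)=0$ we get
\[
F(\xi)=\int_0^\xi R(\xi-r)\exp\Bigl(-r+\int_{\xi-r}^\xi\eta\Bigr)\,dr.
\]
Since $|\int_{\xi-r}^\xi\eta|\le\sqrt{Mr}$, it follows that $F(\xi)\asymp p(a)^{-1/2}e^\xi(1\wedge\xi)\asymp p(a)^{-1/2}\sinh\xi$.
\end{proof}

\subsection{The semiclassical formula away from the diagonal}

The following result applies, for instance, to $V(z)=(1+z)^\gamma$ for every $\gamma>-2$. This includes long-range as well as confining potentials.

\begin{thm}\label{vanvleck}
Let $I=(0,\infty)$, and let $V>0$ be locally absolutely continuous with $\int_0^\infty(V')^2V^{-5/2}\,dz\le M$. For $0<x<y$ and $\lambda>0$ put
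\[
p:=\sqrt{V+\lambda},\qquad t:=\int_x^y\frac{dz}{2p},\qquad s:=\Bigl(\int_x^y\frac{dz}{p^3}\Bigr)^{1/2}.
\]
There exists $\Lambda>0$ such that $\lambda s\ge\Lambda$ implies
\[
k_t(x,y)\asymp\Bigl(1\wedge\int_0^xp\,dz\Bigr)\frac1{s\sqrt{p(x)p(y)}}\exp\Bigl(\lambda t-\int_x^yp\,dz\Bigr).
\]
Both $\Lambda$ and the implied constants depend only on $M$.
\end{thm}

The exponent is minus the classical action. Apart from the boundary term, the prefactor is that of van Vleck. If $V\lesssim\lambda$ on $(x,y)$, then $(\lambda s)^2\asymp(y-x)^2/t$.

\begin{proof}
For $\mu>0$ let $p_\mu:=\sqrt{V+\mu}$ and $\Psi(\mu):=e^{\mu t}G_\mu(x,y)$. Insert Lemma~\ref{LG} into \eqref{green} and let $(a,b)$ exhaust $I$. This gives
\[
\Psi(\mu)\asymp\Bigl(1\wedge\int_0^xp_\mu\Bigr)\bigl(p_\mu(x)p_\mu(y)\bigr)^{-1/2}e^{h(\mu)},\qquad h(\mu):=\mu t-\int_x^yp_\mu.
\]
We have $h'(\lambda)=0$. For $|\mu-\lambda|\le\lambda/2$ we also have $p_\mu\asymp p$ and $h''(\mu)\asymp s^2$, so that
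\[
C^{-1}e^{s^2(\mu-\lambda)^2/C}\le\frac{\Psi(\mu)}{\Psi(\lambda)}\le Ce^{Cs^2(\mu-\lambda)^2}.
\]
If $\Lambda$ is large enough, then $\Psi(\lambda\pm\lambda/2)\ge e^{s\lambda/2}\Psi(\lambda)\ge4\Psi(\lambda)$. In particular the last condition in Theorem~\ref{offdiag} holds at $\lambda/2$. Being a Laplace transform times an exponential, $\Psi$ is log-convex. Hence $\Psi(\mu)\gtrsim e^{s|\mu-\lambda|}\Psi(\lambda)$ for all $\mu>0$. Also $\Psi(\mu)\asymp\Psi(\lambda)$ for $|\mu-\lambda|\le1/s$. Therefore $\cS_t[G]\asymp\Psi(\lambda)/s$, and Theorem~\ref{offdiag} completes the proof.
\end{proof}

\subsection{Long-range potentials at large times}

We finish with a case in which the resolvent formula does not apply. Let $0<\alpha<2$, $\beta:=1+\alpha/2$, $I=(1,\infty)$ and $V(z)=z^{-\alpha}$. For $1<x\le y$ and $t>0$ put
\[
W(b):=tV(b)+\Bigl(\int_x^b+\int_y^b\Bigr)\sqrt{V(z)-V(b)}\,dz\quad(b\ge y),\qquad\cA_t(x,y):=\min_{b\ge y}W(b).
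\]
In the range considered below, $\cA_t(x,y)$ is the action $\int_0^t(\dot\gamma^2/4+V(\gamma))\,ds$ of the classical path from $x$ to $y$. This path turns around at the minimizing point $b$. For fixed $x$ and $y$, the large time behaviour is related to the low energy asymptotics of Yafaev \cite{Yaf82}. The next estimate is uniform in $x$ and $y$.

\begin{thm}\label{longrange}
There exists $\Lambda>0$ such that for $1<x\le y$ and $t\ge\Lambda y^\beta$,
\[
k_t(x,y)\asymp\bigl(1\wedge(x-1)\bigr)\bigl(1\wedge(y-1)\bigr)(xy)^{\alpha/4}\,t^{-\frac{2+3\alpha}{4+2\alpha}}\,e^{-\cA_t(x,y)}.
\]
Both $\Lambda$ and the implied constants depend only on $\alpha$.
\end{thm}

\begin{proof}
All constants depend only on $\alpha$, and $\Lambda$ will be increased finitely many times. We abbreviate $\cA:=\cA_t(x,y)$ and $\omega:=(1\wedge(x-1))(1\wedge(y-1))$.

(i) \emph{The action.} We have $W'(b)=|V'(b)|\,(T(b)-t)$, where
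\[
T(b):=\Bigl(\int_x^b+\int_y^b\Bigr)\frac{dz}{2\sqrt{V(z)-V(b)}}=b^\beta\bigl(\vartheta(x/b)+\vartheta(y/b)\bigr),\quad\vartheta(r):=\int_r^1\frac{du}{2\sqrt{u^{-\alpha}-1}}.
\]
Thus $T$ is increasing and $T(b)\le2\vartheta(0)b^\beta$. For $b\ge2y$ we have $T(b)\asymp b^\beta$ and $T'(b)\asymp b^{\beta-1}$. For large $\Lambda$ the equation $T(L)=t$ has a unique solution $L$. It satisfies $W(L)=\cA$ and $L^\beta\asymp t$, and $L/y$ is as large as we wish.

Both $\cA$ and $tV(L)$ are comparable to $L^{1-\alpha/2}$. So we can fix $\varepsilon\in(0,1/2)$, depending only on $\alpha$, such that
\begin{equation}\label{eps}
tV(\varepsilon L)\ge\cA+L^{1-\alpha/2}.
\end{equation}
We increase $\Lambda$ so that $\varepsilon L\ge2y$. Put $\ell=\ell(b):=b^{(1+\alpha)/3}$, so that $|V'(b)|=\alpha\ell^{-3}$. The estimate for $T'$ gives
\begin{equation}\label{W-near}
W(b)-\cA\asymp\frac{(b-L)^2}t,\qquad\frac{|T(b)-t|}{\ell^2}\lesssim\frac{|b-L|}{\sqrt t}\qquad(\varepsilon L\le b\le2L).
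\end{equation}
For the second inequality note that $L^{\beta-1}L^{\beta/2}L^{-2(1+\alpha)/3}=L^{-(2-\alpha)/12}\le1$. In the same way,
\begin{equation}\label{W-far}
W(b)-\cA\gtrsim b^{1-\alpha/2},\qquad T(b)\ge t\qquad(b\ge2L).
\end{equation}

(ii) \emph{The integrand.} Let $1<a<x$ and $b\ge\varepsilon L$. We write
\[
\lambda=-V(b)+s\ell^{-2},\qquad\Psi(s):=e^{\lambda t}\Phi^{a,b}(\lambda).
\]
The ratio $b/\ell=\ell^2V(b)=b^{(2-\alpha)/3}$ is large. Comparison with the interval $(b-\ell,b)$ shows that
\begin{equation}\label{E1}
E_1(a,b)\le V(b-\ell)+\pi^2\ell^{-2}\le V(b)+C_0\ell^{-2}.
\end{equation}

Let $1\le s\le b/(2\ell)$ and $p:=\sqrt{V+\lambda}$. Then $p^2\asymp V$ on $[1,b/2]$, and $p(z)^2\asymp(b-z)\ell^{-3}+s\ell^{-2}$ on $[b/2,b]$. Consequently
\[
\int_1^b\frac{(V')^2}{p^5}\,dz\lesssim\int_1^\infty z^{-2+\alpha/2}\,dz+\int_0^\infty\frac{\ell^{-6}\,dv}{(v\ell^{-3}+\ell^{-2})^{5/2}}\lesssim1.
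\]
Since $x\le y\le b/2$ and $\int_{b/2}^bp\ge b/(2\ell)\ge1$, Lemma~\ref{LG} yields
\[
\Phi^{a,b}(\lambda)\asymp m_s(a)\,\frac{p(b)}{\sqrt{p(x)p(y)}}\,\exp\Bigl(-\int_x^bp-\int_y^bp\Bigr),
\]
where
\[
m_s(a):=p(a)\exp\Bigl(-2\int_a^xp\Bigr)\Bigl(1\wedge\int_a^yp\Bigr).
\]
The substitution $u=\int_a^xp$ shows that
\begin{equation}\label{m}
\int_1^xm_s(a)\,da\asymp\Bigl(1\wedge\int_1^xp\Bigr)\Bigl(1\wedge\int_1^yp\Bigr)\asymp\omega.
\end{equation}

To expand the exponent, put $Q:=V-V(b)$ and $\delta:=s\ell^{-2}$. Then
\[
p=\sqrt Q+\frac\delta{2\sqrt Q}-\rho,\qquad\rho:=\frac{\delta^2}{2\sqrt Q\,(\sqrt Q+\sqrt{Q+\delta})^2}\asymp\frac{\delta^2}{\sqrt Q\,(Q+\delta)}.
\]
By convexity $Q(z)\ge\alpha(b-z)\ell^{-3}$ on $[1,b]$. The reverse inequality holds up to a constant on $[b/2,b]$, and this interval contains $[b-s\ell,b]$. Hence $r(s):=(\int_x^b+\int_y^b)\rho\,dz\asymp\ell^3\delta^{3/2}=s^{3/2}$. Altogether, for $1\le s\le b/(2\ell)$,
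\begin{equation}\label{Psi}
\Psi(s)\asymp m_s(a)\,(xy)^{\alpha/4}\,\frac{\sqrt s}\ell\,\exp\Bigl(-W(b)+s\,\frac{t-T(b)}{\ell^2}+r(s)\Bigr).
\end{equation}

(iii) \emph{Upper bound.} The part $b\le\varepsilon L$ of \eqref{range-id} is the heat kernel of the interval $(1,\varepsilon L)$. We compare it with the free Dirichlet kernel on $(1,\infty)$. By \eqref{eps} it is at most
\[
e^{-tV(\varepsilon L)}(x-1)(y-1)t^{-3/2}\le\omega L^2\exp(-\cA-L^{1-\alpha/2}).
\]
For $b\ge\varepsilon L$, inequalities \eqref{f-up} and \eqref{E1} give $f^{a,b}(t)\lesssim\ell^{-2}\Psi(1)$. By \eqref{m} and \eqref{Psi}, the remaining part of \eqref{range-id} is at most a constant times
\[
\omega\,(xy)^{\alpha/4}\int_{\varepsilon L}^\infty b^{-1-\alpha}\exp\Bigl(-W(b)+\frac{t-T(b)}{\ell^2}\Bigr)\,db.
\]
By \eqref{W-near} and \eqref{W-far}, the integral is $\lesssim L^{-1-\alpha}\sqrt t\,e^{-\cA}$. Therefore
\begin{equation}\label{upper}
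k_t(x,y)\lesssim\omega\,(xy)^{\alpha/4}L^{-1-\alpha}\sqrt t\,e^{-\cA}.
\end{equation}

(iv) \emph{Lower bound.} Since $\beta<2$, we may assume that $\sqrt t\le L$. Let $L\le b\le L+\sqrt t$, and let $a\in(1,x)$ satisfy $\int_a^x\sqrt V\le1$. Then $m_s(a)\asymp m(a):=\sqrt{V(a)}\,(1\wedge\int_a^y\sqrt V)$, uniformly in $s$. Put $\Psi_0:=m(a)(xy)^{\alpha/4}\ell^{-1}e^{-\cA}$. By \eqref{W-near} and \eqref{Psi},
\[
C^{-1}\exp(s^{3/2}/C-Cs)\le\Psi(s)/\Psi_0\le C\exp(Cs^{3/2})\qquad(1\le s\le b/(2\ell)).
\]
So there is a constant $s_1\ge2$ with $\Psi(s_1)\ge\Psi(1)$, provided that $\Lambda$ is large enough to ensure $s_1\le b/(2\ell)$. On $[1,s_1]$ we have $\Psi\asymp\Psi_0$.

Now we use the log-convexity of $\Psi$. It gives $\Psi(s)\ge\Psi(s_1)$ for $s\ge s_1$, and $\Psi(s)\ge\Psi(1)(\Psi(1)/\Psi(2))^{1-s}$ for $s<1$. By \eqref{E1}, the domain of $\Psi$ is contained in $(-C_0,\infty)$. Hence $\inf\Psi\asymp\Psi_0$. Restricting the integral in \eqref{S} to $1\le s\le2$, we find that $\cS_t[\Phi^{a,b}]\gtrsim\ell^{-2}\Psi_0$.

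The substitution $u=\int_a^x\sqrt V$ shows that the integral of $m$ over the chosen set of $a$ is comparable to $\omega$. The chosen interval of $b$ has length $\sqrt t$, and $\ell^{-3}\asymp L^{-1-\alpha}$ on it. Theorem~\ref{main} therefore gives the reverse of \eqref{upper}. Finally, $L^{-1-\alpha}\sqrt t\asymp t^{-(2+3\alpha)/(4+2\alpha)}$.
\end{proof}

\end{document}
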